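# Thermalization with no thermal eigenstate: Quantum emulation of classical randomness extractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solvable spin chains in which every product state thermalizes on large subsystems, although no energy eigenstate is thermal on more than logarithmically many sites. The first model is a fixed, shift-invariant, nearest-neighbour Hamiltonian with one head particle. Its product states thermalize on up to $L/(\ln L)^2$ sites, and the logarithmic scale for its eigenstates is optimal. The second model allows a finite density of heads. Its automaton layers thermalize on a fraction of the chain that approaches $1/2$ for large spins. In both models the effective dimension is an exponentially small fraction of the full dimension. No assumption of chaos is made.

## I. Introduction

An isolated quantum many-body system prepared out of equilibrium usually comes to look thermal on its subsystems. Two explanations are standard. The eigenstate thermalization hypothesis (ETH) attributes this to individual energy eigenstates [1]. The large effective dimension scenario attributes it to an initial state spread over nearly the whole energy shell [2]. Solvable models can tell us how badly both may fail in a system that still thermalizes.

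Shiraishi [3] proposed such a model, in which a hopping head particle drives a reversible cellular automaton (CA). Its thermalization is conditional on three unproved properties of a chaotic CA. The ETH fails there only through rare eigenstates, as in the embedding construction of Ref. [4].

Unconditional results have since appeared for free fermions [5], for typical states of shift-invariant systems [6], and for Clifford dynamics [7]. Ippoliti and Long [8] coupled head particles to a linear feedback shift register and proved that almost all eigenstates are thermal. In the opposite direction, Harrow and Huang [9] and recently Shiraishi [10] proved thermalization on subsystems so large that most eigenstates are nonthermal. These two works are the closest to ours. The table compares them with our theorems for subsystems of $\ell$ sites out of $L$.

| | Hamiltonian | Nonthermal eigenstates | States that thermalize |
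|---|---|---|---|
| Ref. [9] | all-to-all | almost all, $\ell\gg L^{1/2}$ | random product states, $\ell=o(L)$ |
| Ref. [10] | nearest-neighbour, with a size-dependent inhomogeneous perturbation | almost all, $\ell\gtrsim L^{1/2}$ | all basis states, $o(L^{2/3})$; typical ones, $o(L)$ |
| Theorem 1 | fixed, shift-invariant, nearest-neighbour; one head | all, $\ell-\log_pL\to\infty$ | all product states, $\ell\le L/(\ln L)^2$ |
| Theorem 2 | nearest-neighbour, $O(\ln L)$ defects; any number of heads | all, $\ell\ge C\ln L$ | all product states of the CA layers, $\ell\le cL$ on those layers |

Our idea is borrowed from computer science. A randomness extractor uses a short uniform seed to turn weakly random data into a long, nearly uniform string [11]. We choose an automaton whose cycles are only polynomially long, and use the position along the cycle as the seed. An eigenstate lives on one cycle, so its subsystems have only logarithmic entropy. A product state is spread over exponentially many cycles, and the dynamics extracts this randomness.

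Section II introduces the classical automaton, and Sec. III its quantum emulation. Section IV solves the model and removes its degeneracies. Section V proves thermalization, and Sec. VI treats many heads. Terminology and the longer proofs are collected in the appendices.

## II. A reversible automaton with short cycles

Fix a prime $p\ge5$, and let $q=p^2$ and $L=p^k$. A configuration $x=(i,z)$ consists of a head position $i\in\mathbb Z_L$ and a label $z_j\in\mathbb F_q$ at each site. One step $F$ reads $z_i$, replaces it by $z_i-z_{i+1}$, and moves the head to $i+1$.

Put $a_j=z_{i+j}$ for $0\le j<L$, and extend this sequence by
$$a_{j+L}=a_j-a_{j+1}.\tag{1}$$
After $t$ steps, site $i+t+j$ holds $a_{t+j}$ for $0\le j<L$. The head therefore reads the word $a_0a_1a_2\cdots$.

Modulo the characteristic polynomial $f(y)=y^L+y-1$, we have $y^{L^2}=(1-y)^L=1-y^L=y$. The word thus has period $M=L^2-1$, and $F^P=\mathrm{id}$ for $P=LM$.

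Let $\pi$ be a distribution under which the head position and all labels are independent. Suppose that, for constants $\lambda,\kappa<1$, every label satisfies
$$|\mathbb E\,\chi(z_j)|\le\lambda,\qquad \sum_{a}\Pr(z_j=a)^2\le\kappa\tag{2}$$
for all nontrivial additive characters $\chi$. Let $\bar\pi$ be the average of $\pi$ over $P$ steps. For an interval $A$, let $\mathcal B$ be the set of configurations that either have the head in $A$ or agree outside $A$ with another configuration on the same cycle.

Finally, put $\gamma_p=p\ln p/\ln p!$. This is less than $2$, and it tends to $1$ as $p\to\infty$.

**Proposition 1.** Fix $\gamma>\gamma_p$ and let $\ell=|A|\le L/(\ln L)^\gamma$. The following hold as $L\to\infty$, uniformly in $A$ and $\pi$.

1. *Short cycles.* Every cycle has length at most $P<L^3$, and different cycles have different cyclic words.
2. *Randomization.* Under $\bar\pi$, conditioned on the head being outside $A$, the labels in $A$ are uniform up to $o(1)$ in total variation.
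3. *No coherence.* $\bar\pi(\mathcal B)=o(1)$.

These properties replace the three assumptions of Ref. [3]. For property 1, two configurations with the same word are translates of each other. The map $F^M$ is a translation by $M\equiv-1\pmod L$, so they lie on one cycle. Properties 2 and 3 are proved in Appendix B, by a finite-ring version of the Fourier method for randomization by linear CA [12].

## III. Quantum emulation

As in Ref. [3], the system has a head layer and two CA layers. The two CA spins at a site have $p$ states each and form a *rung*. We encode the label in an orthonormal basis $\{|z\rangle\}_{z\in\mathbb F_q}$ of the rung, given by the columns of a unitary $W\in U(q)$.

A product state of the two spins induces a distribution of the label. Let $\lambda$ and $\kappa$ be the maxima of the two quantities in Eq. (2) over such states. Let $\kappa_-$ be the minimum of the second quantity.

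**Lemma 1.** For almost every $W$ we have $\lambda<1$, $\kappa<1$ and $\kappa_->1/q$. For Haar-random $W$ we also have $\kappa\le 11^4/q$ with probability at least $1-e^{-6p}$.

The proof is in Appendix C. From now on $W$ satisfies the first three inequalities.

A site of the head layer is either empty, $|\emptyset\rangle$, or holds a head with one of six internal states $|\alpha\rangle$. Write $b^\dagger_{i,\alpha}=|\alpha\rangle\langle\emptyset|_i$. Choose a phase $\theta$ and a unitary $u_z\in U(6)$ for each label, and set
$$H=e^{\mathrm i\theta}T+e^{-\mathrm i\theta}T^\dagger,\tag{3}$$
$$T=\sum_{i\in\mathbb Z_L}\sum_{z,z',\alpha,\beta}(u_z)_{\alpha\beta}\,b^\dagger_{i+1,\alpha}b_{i,\beta}\otimes|z-z',z'\rangle\langle z,z'|_{i,i+1}.$$
This Hamiltonian is shift-invariant and nearest-neighbour, and its local term does not depend on $L$. Until Sec. VI we work in the one-head sector, of dimension $D=6Lq^L$.

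## IV. Exact eigenstates and absence of degeneracy

In this sector $T$ is a unitary of the form
$$U|x\rangle|v\rangle=|Fx\rangle\,u_{a(x)}|v\rangle,\tag{4}$$
where $a(x)$ is the letter read and $v\in\mathbb C^6$.

Take a cycle $C=\{x_0,\dots,x_{|C|-1}\}$ with word $a_0a_1\cdots$. Let $v$ be a unit eigenvector of the $6\times6$ matrix $u_{a_{|C|-1}}\cdots u_{a_0}$, and let $\zeta$ be any $|C|$th root of its eigenvalue. Then
$$|\phi\rangle=\frac1{\sqrt{|C|}}\sum_{t=0}^{|C|-1}\zeta^{-t}|x_t\rangle\,u_{a_{t-1}}\cdots u_{a_0}|v\rangle\tag{5}$$
satisfies $U|\phi\rangle=\zeta|\phi\rangle$ and has energy $2\,\mathrm{Re}(e^{\mathrm i\theta}\zeta)$. These vectors form a basis.

Without the $u_z$, all cycles of equal length would be degenerate. Statements about eigenstates would then depend on the choice of basis [13]. The internal state of the head prevents this.

**Lemma 2.** Let $F$ be any permutation of a finite set with $F^P=\mathrm{id}$, whose different cycles have different cyclic words. For almost every $(u_z)$, the unitary (4) has a simple spectrum. Moreover, a given number that is not a $P$th root of unity is, for almost every $(u_z)$, not a ratio of two eigenvalues.

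The proof is in Appendix D.

We use the phase $\theta$ as in Ref. [5]. Suppose that $T$ is normal, with eigenvalues $\mu$. For all but finitely many $\theta$, two energies or two energy gaps coincide only if the corresponding $\mu$'s, or differences of $\mu$'s, coincide.

The equation $\zeta-\zeta'=g\ne0$ has at most two solutions on the unit circle. Hence, for almost every $u$ and $\theta$ and for all $L$ at once, $H$ has a simple spectrum and each nonzero gap occurs at most twice.

We record two consequences of Eq. (5). Let a state have configuration probabilities $\pi(x)$ and eigenstate weights $w_\phi$. The $6|C|$ weights on a cycle add up to $\pi(C)$, so the Cauchy–Schwarz inequality gives
$$\frac1{6P}\sum_x\pi(x)^2\le\sum_\phi w_\phi^2\le P\sum_x\pi(x)^2.\tag{6}$$

Next, the reduced state $\phi_A$ is a sum of positive terms, one for each configuration outside $A$. A configuration $x\notin\mathcal B$ is alone in its term. Therefore
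$$\phi_A\ge\frac1{|C|}\sum_{x\in C\setminus\mathcal B}|x_A\rangle\langle x_A|.\tag{7}$$
We use Eq. (7) together with the fact that two states dominating a common positive operator of trace $1-\epsilon$ are within trace distance $\epsilon$.

## V. Analytic results on thermalization

Let $d$ denote the trace distance and $\tau$ the equilibrium state. Let $\Delta_A$ be the long-time average of $d(\rho_A,\tau_A)$ for the evolving state $\rho$ (see Appendix A). A *product state* is any state of the head times a product of states of the $2L$ CA spins.

**Theorem 1.** Fix a prime $p\ge5$ and $\gamma>\gamma_p$, for example $\gamma=2$. For almost every $(W,u,\theta)$, the Hamiltonian (3) has the following properties as $L=p^k\to\infty$.

(a) $\Delta_A\to0$ uniformly over all product states and all intervals $A$ of length $\ell\le L/(\ln L)^\gamma$. Here $A$ includes all three layers.

(b) Every energy eigenstate satisfies
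$$d(\phi_A,\tau_A)\ge1-\ell/L-L^2q^{-\ell}.$$
The distance tends to $1$ whenever $\ell-\log_pL\to\infty$.

(c) Every product state has $D_{\rm eff}/D\le L^3(q\kappa_-)^{-L}$, which is exponentially small.

*Proof.* (a) The configuration probabilities of a product state satisfy the hypotheses of Proposition 1. Let $\omega=\sum_\phi w_\phi|\phi\rangle\langle\phi|$ be the diagonal ensemble. Averaging Eq. (7) gives
$$\omega_A\ge\sum_{x\notin\mathcal B}\bar\pi(x)|x_A\rangle\langle x_A|.$$
The classical state in property 2 dominates the same operator. By properties 2 and 3, $\omega_A$ is therefore within $o(1)$ of the state with no head in $A$ and maximally mixed rungs. That state is within $\ell/L$ of $\tau_A$.

Equation (6) gives $D_{\rm eff}^{-1}\le P\kappa^L$. By the equilibration bound (A1), the average distance between $\rho_A$ and $\omega_A$ is at most $(7q)^\ell\sqrt{P\kappa^L}$. This vanishes because $\ell=o(L)$.

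(b) Since the spectrum is simple, every eigenstate has the form (5). Its head is outside $A$ with probability $1-\ell/L$. In that case the labels in $A$ form one of the at most $M$ windows $(a_r,\dots,a_{r+\ell-1})$. The projector onto these states has expectation $1-\ell/L$ in $\phi$ and at most $Mq^{-\ell}$ in $\tau$. The last claim follows because the distance cannot decrease when $A$ grows.

(c) Insert $\sum_x\pi(x)^2\ge\kappa_-^L/L$ into Eq. (6). ∎

Part (a) covers all local and macroscopic observables. The ETH also fails for macroscopic observables, on the cycle with all labels zero. By Eq. (5), every eigenstate has entanglement entropy at most $3\ln L$ for every set of sites.

The scale in (b) is optimal up to a factor of four, by an argument of Keating, Linden and Wells [14]. Take any shift-invariant Hamiltonian on this sector and an eigenbasis of definite momentum. A nonidentity Weyl operator on the rungs of a short interval has $L$ mutually orthogonal translates. Its squared expectation, averaged over the basis, is thus at most $1/L$.

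Summing over Weyl operators bounds the mean squared trace-norm deviation on the rungs by $q^{2\ell}/L$. The head lies in $A$ only with probability $\ell/L$. Almost all eigenstates are therefore thermal when $\ell\le(\frac14-\epsilon)\log_pL$.

## VI. Many heads and subsystems of extensive size

### A. Construction of the model

We now allow an extensive energy and reach subsystems of linear size. Let $L$ be a large prime, and put
$$n=\left\lceil\frac{8\ln L}{\ln(1/\kappa)}\right\rceil,\qquad m=\lfloor L/n\rfloor,\qquad L'=nm<L.$$
Every site carries a head qubit. Sites $1,\dots,L'$ also carry rungs, and site $L'+1$ carries a single six-level spin.

Choose a primitive polynomial $y^n-\sum_{j<n}c_jy^j$ over $\mathbb F_q$. Its companion matrix $S$ permutes the nonzero vectors of $\mathbb F_q^n$ in one cycle. Define a gate $G_i$ on each bond $(i,i+1)$ as follows.

- For $i<L'$, $G_i|z,z'\rangle=|z',e_iz+e_i'z'\rangle$. Here $e_1=c_0$ and $e'_{jm}=c_j$ for $1\le j<n$. All other $e_i$ equal $1$, and all other $e_i'$ equal $0$.
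- $G_{L'}$ applies $u_z$ to the six-level spin, where $z$ is the label of rung $L'$.
- For $i>L'$, $G_i=1$.

All but $O(\ln L)$ gates are swaps. The Hamiltonian is Eq. (3) with
$$T=\sum_{i=1}^L\sigma^+_{i+1}\sigma^-_i\otimes G_i,$$
and it conserves the number $N$ of heads.

We solve it by the change of basis of Ref. [8]; see also Ref. [3]. Put $\Gamma_i=G_{i-1}\cdots G_1$. For a head configuration $s$ with positions $i_1<\dots<i_N$, put $R_s=\Gamma_{i_1}\cdots\Gamma_{i_N}$.

A hop from $i<L$ changes $R_s$ to $G_iR_s$, because $G_i$ commutes with the factors belonging to the heads on its left. For a hop from $L$ to $1$ that takes $s$ to $s'$, we have $R_s=R_{s'}\Gamma_L$. Conjugation by $\sum_s|s\rangle\langle s|\otimes R_s$ therefore turns $H$ into an XX ring twisted by the operator $U=\Gamma_L$.

This $U$ has the form (4), with $F$ now a shift register. If site $i$ holds $a_{i-1}$, then $F$ advances the sequence defined by
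$$a_{t+L'}=\sum_{j<n}c_ja_{t+jm},$$
and the six-level spin reads that sequence. Different cycles have different words.

Call $(a_c,a_{c+m},\dots,a_{c+(n-1)m})$ *column* $c$, for $0\le c<m$. The map $F$ permutes the columns cyclically, and $F^m$ multiplies each of them by $S$. A common period is $P=m(q^n-1)$, which is polynomial in $L$.

Let $U|\phi\rangle=\zeta|\phi\rangle$, and fix a root $\nu$ of $\nu^L=(-1)^{N-1}\zeta$. After the Jordan–Wigner transformation, the heads occupy a set $K\subset\mathbb Z_L$ of $N$ plane waves. The eigenstates and the corresponding eigenvalues of $T$ are
$$\sum_s\langle s|K_\nu\rangle\,|s\rangle R_s|\phi\rangle,\qquad \mu=\nu Z_K,\qquad Z_K=\sum_{k\in K}e^{2\pi\mathrm ik/L}.\tag{8}$$
Changing $\nu$ only applies on-site phase rotations to the Slater state $|K_\nu\rangle$. In particular, $|\langle s|K_\nu\rangle|$ does not depend on $\nu$.

### B. Analytic results for this model

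For a head configuration $s_0$, let
$$\omega_{\rm h}^\nu=\sum_K|\langle K_\nu|s_0\rangle|^2\,|K_\nu\rangle\langle K_\nu|$$
be the diagonal ensemble of the bare XX ring. Let $\epsilon_A(s_0)$ be its distance on $A$ from the head part of $\tau$. This distance is independent of $\nu$.

**Theorem 2.** Suppose $\kappa<1/4$, and fix
$$0<c<c_*=\frac{\ln(1/4\kappa)}{2\ln 2q}.$$
For almost every $(u,\theta)$, the following hold as $L\to\infty$ through primes. They are uniform over $0<N<L$ and intervals $A\subset[1,L']$. They are also uniform over initial states made of a head configuration $s_0$, a product state of the CA spins, and any state of the six-level spin.

(a) If $\ell\le cL$, then $\Delta_A\to0$ on the rungs of $A$. With the head qubits included, $\Delta_A\le\epsilon_A(s_0)+o(1)$.

(b) Every eigenstate in the sector is at distance at least $1-P(2/q)^\ell$ from equilibrium on the rungs of $A$. This tends to $1$ for $\ell\ge C\ln L$, with $C$ depending only on $p$ and $W$.

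(c) $D_{\rm eff}/D\le P(q\kappa_-)^{-L'}$.

A Bell basis has $\kappa\le1/p$, so bases near it are admissible for every $p\ge5$. By Lemma 1, $c_*$ can be made arbitrarily close to $1/2$ by taking $p$ large. This is asymptotically optimal, since a pure state cannot be nearly maximally mixed on a subsystem of much larger dimension than its complement.

For $N=1$ we have $\epsilon_A=0$, so all layers thermalize up to linear size. At head densities strictly between $0$ and $1$, Ref. [10] [Eqs. (S.5) and (S.6)] shows that $\omega^\nu_{\rm h}$ approaches the Bernoulli product state on $A$ in trace norm. This holds for every $s_0$ if $\ell=o(L^{2/3})$, and with probability tending to one for Bernoulli-distributed $s_0$ if $\ell=o(L)$. The Bernoulli state at density $N/L$ is within $O(\ell/L)$ of the head part of $\tau_A$ [15]. All layers therefore thermalize in those ranges too, while (b) applies from $C\ln L$ on.

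*Proof of Theorem 2.*

**Step 1: the spectrum.** Since $L$ is prime, the only rational relation among the $L$th roots of unity is that their sum vanishes. Hence the $Z_K$ with $|K|=N$ are nonzero and distinct.

Suppose $\nu Z_K=\nu'Z_{K'}$. Then $\zeta/\zeta'=(Z_{K'}/Z_K)^L$, and by Lemma 2 this is a root of unity. So $Z_{K'}/Z_K$ is a root of unity in the $L$th cyclotomic field, and it equals $\pm e^{2\pi\mathrm ij/L}$ for some $j$.

The minus sign would make $1_{K'}+1_{K+j}$ constant. Then $L$ would divide $2N$, which is impossible. Thus $\zeta=\zeta'$, which gives $\phi=\phi'$ and then $K=K'$.

For given $K$, $K'$ and $g\ne0$, the equation $\nu Z_K-\nu'Z_{K'}=g$ has at most two unimodular solutions $(\nu,\nu')$. For almost every $\theta$, the spectrum is therefore simple and each gap occurs at most $2\cdot4^L$ times.

**Step 2: the action of $R_s$.** Colour each label by its column, and let every gate $G_i$ with $i<L'$ swap colours. Number the heads $j=0,1,\dots$ from the right, which is the order in which they act in $R_s$.

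By induction, when head $j$ acts, each rung $i$ that it touches has colour $j+i-1$ modulo $m$. The label it carries has colour $j$, and at bond $i$ this meets colour $j+i$. Additions occur only when $m$ divides $i$, so they stay within one colour. Consequently $R_s$ maps each column linearly and bijectively onto the labels of $n$ sites.

Let $N_i$ be the number of heads to the right of $i$. The final colour at $i$ is $N_i$ if the site is occupied, and $N_i+i-1$ if it is empty. Along an interval, the occupied sites thus have consecutive colours, and so do the empty sites. We conclude:

(I) $A$ contains at most $\ell/m+2$ labels of each column.

Also, $\Gamma_iz$ agrees with $Fz$ to the left of $i$ and depends there only on the sites up to $i$. If $j$ heads lie to the right of $A$, they produce $F^jz$ on all sites up to the right end of $A$. Heads to the left of $A$ do not touch it. Hence:

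(II) The labels of $R_sz$ in $A$ depend only on $s_A$ and $F^jz$.

By (II), an eigenstate (8) shows at most $2^\ell P$ label patterns in $A$. This proves (b).

**Step 3: extraction.** Let $\pi$ be the law of $R_{s_0}^{-1}z$, where $z$ denotes the initial labels. Let $\bar\pi$ be its average over $P$ steps. Write the step number as $t_0+mt_1$, and fix $s$ and $t_0$.

The columns $X_c$ after $t_0$ steps are independent, each with collision probability at most $\kappa^n$. Column $c$ contributes $Y_c=\Lambda_cS^{t_1}X_c$ to $A$. Here $\Lambda_c$ is a linear surjection onto $\mathbb F_q^r$, and $r\le\ell/m+2$ by (I).

We follow the leftover hash argument [11]. For $X\ne X'$, the vector $S^{t_1}(X-X')$ is uniform over nonzero vectors. It lies in $\ker\Lambda_c$ with probability at most $q^{-r}$. The collision probability of $Y_c$, averaged over $t_1$, is thus at most $q^{-r}+\kappa^n$. By Cauchy–Schwarz, its mean distance from uniform is at most $\frac12\sqrt{q^r\kappa^n}$.

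We have $L/m<n+1$ and $c<\ln(1/\kappa)/(2\ln q)$, so
$$q^r\kappa^n\le q^2\kappa^{(n-1)/2}\le q^{5/2}L^{-4}.$$
For fixed $t_1$ the $Y_c$ are independent, so the total distance is at most the sum of their distances. Under $\bar\pi$, the labels of $R_sz$ in $A$ are therefore within $q^{5/4}/L$ of uniform, for every $s$.

**Step 4: no coherence.** If $F^t\ne\mathrm{id}$, then $F^t-1$ has rank at least $L'/2$. Indeed, either $F^t$ permutes the columns in orbits of length at least two, or it multiplies each by a power of $S$ with no nonzero fixed vector.

The requirement that $R_s(F^t-1)z$ vanish outside $A$ thus imposes at least $L'/2-\ell$ independent linear conditions on the initial labels. Any $r$ such conditions determine $r$ labels from the others, and so hold with probability at most $\kappa^{r/2}$.

Let $\mathcal B_s$ be the set of $z$ for which $R_sz$ agrees outside $A$ with $R_sz'$ for some other $z'$ on the same cycle. A union bound over $t$ gives
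$$\bar\pi(\mathcal B_s)\le P\kappa^{(L'/2-\ell)/2}=o(1).$$

**Step 5: the diagonal ensemble.** The weight of the eigenstate (8) factorizes as $|\langle K_\nu|s_0\rangle|^2w_\phi$. Here the $w_\phi$ are the weights of the initial state of the rungs and the six-level spin after applying $R_{s_0}^\dagger$.

Tracing out the heads leaves a mixture of the states $R_s\Omega R_s^\dagger$, with $\Omega=\sum_\phi w_\phi|\phi\rangle\langle\phi|$. Equation (7) applies to $R_s|\phi\rangle$ with the set $\mathcal B_s$. By Steps 3 and 4, each of these states is within $o(1)$ of maximally mixed on the rungs of $A$.

To include the heads, let $\tilde s$ be $s$ with the heads in $A$ packed at the left end of $A$. Then $R_s=V_{s_A}R_{\tilde s}$, where $V_{s_A}$ consists of gates inside $A$. Undo this controlled unitary, which leaves $\tau_A$ invariant. The reduced diagonal ensemble becomes
$$\sum_\phi w_\phi\sum_{s_B}\langle s_B|\omega^\nu_{\rm h}|s_B\rangle\otimes\big(R_{\tilde s}|\phi\rangle\langle\phi|R_{\tilde s}^\dagger\big)_A,$$
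where $s_B$ is the head configuration outside $A$. The trace of the first factor does not depend on $\phi$.

We make three replacements.

1. By Eq. (7) and Step 4, replace the second factor by the classical distribution of labels over the cycle, at cost $o(1)$. By (II), this distribution depends on $s_B$ only through the number of heads in $A$.
2. Replace $(\omega^\nu_{\rm h})_A$ by its equilibrium value, at cost $\epsilon_A(s_0)$.
3. Sum over $\phi$ and use Step 3 to replace the labels by uniform ones, at cost $o(1)$.

The result is $\tau_A$.

**Step 6: equilibration.** Equation (6) and the factorized weights give
$$\frac{\kappa_-^{L'}}{6P\binom LN}\le D_{\rm eff}^{-1}\le P\kappa^{L'}.$$
Since $D=6\binom LNq^{L'}$, the first inequality proves (c). By the second inequality and Eq. (A1), the average distance from the diagonal ensemble is at most $(2q)^\ell\,2^L\sqrt{P\kappa^{L'}}$. This vanishes for $c<c_*$, which completes (a). ∎

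## VII. Discussion

The conclusion of Ref. [3] now holds without any assumption and in a much stronger form. In the range of subsystem sizes between about $\ln L$ and $L/(\ln L)^2$, every product state of the first model thermalizes while no eigenstate is thermal. The second model extends the range to linear size. Earlier examples had almost all eigenstates nonthermal only from $L^{1/2}$ on. Shift invariance forbids lowering our threshold below order $\ln L$.

Several limitations remain.

- We replaced the automaton of Ref. [3], and did not prove that paper's assumptions for any second-order CA.
- The local dimension is larger than in Ref. [10], the equilibrium is at infinite temperature, and we give no relaxation time.
- Theorem 1 concerns one head. At finite density, the head layer thermalizes only as far as the XX ring does.
- Some entangled initial states, such as the label states $|z\rangle$ themselves, do not thermalize beyond the logarithmic scale.

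Whether a single shift-invariant Hamiltonian can cover the whole range from $\ln L$ to $cL$ is left open.

## Appendix A: Terminology

The trace distance is $d(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. The equilibrium state $\tau$ is maximally mixed on the sector of given head number, whose dimension is $D$. This is the appropriate ensemble because $\mathrm{Tr}\,H=0$ on the sector and our initial states have vanishing energy density. The effective dimension of $|\Psi\rangle$ is $D_{\rm eff}=(\sum_E|\langle E|\Psi\rangle|^4)^{-1}$.

We use the equilibration bound of Short and Farrelly [16]. Suppose that the spectrum is simple and that each nonzero gap occurs for at most $n_{\rm gap}$ ordered pairs of levels. For a subsystem of dimension $D_A$, the infinite-time average then satisfies
$$\overline{d(\rho_A,\omega_A)}\le\frac{D_A}2\sqrt{\frac{n_{\rm gap}}{D_{\rm eff}}}.\tag{A1}$$

## Appendix B: Proof of Proposition 1

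**Property 2.** Condition on the initial head position and on the present one, which lies outside $A$. Since $\gcd(L,M)=1$, the interval $A$ holds $(a_r,\dots,a_{r+\ell-1})$ with $r$ uniform modulo $M$. At a cost of $L^{-2}$, take $r$ uniform on $\{0,\dots,L^2-1\}$.

Characters of $\mathbb F_q^\ell$ correspond to polynomials $\xi(y)$ of degree less than $\ell$. By Eq. (1),
$$\sum_{j<\ell}\xi_ja_{r+j}=\sum_{j<L}g_ja_j,\qquad g=y^r\xi\bmod f.$$
Write $|g|$ for the number of nonzero coefficients of $g$. By independence and Parseval's identity, the distance $\delta_r$ from uniform at fixed $r$ obeys
$$4\delta_r^2\le\sum_{\xi\ne0}\lambda^{2|g|}.$$

Choose $\gamma_p<\gamma'<\gamma$, and let $b$ be the largest power of $p$ not exceeding $L/(\ln L)^{\gamma'}$. Write $r=r_0+L(r_1+bv)$, with $0\le r_0<L$, $0\le r_1<b$ and $0\le v<L/b$. Then
$$y^r\xi\equiv y^{r_0}(1-y^b)^v\,Q\pmod f,\qquad Q=(1-y)^{r_1}\xi.$$
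By Lucas' theorem, $(1-y^b)^v$ has $B=\prod_j(v_j+1)$ nonzero terms, where the $v_j$ are the base-$p$ digits of $v$.

Fix $\eta>0$ with $1+\eta<\gamma'/\gamma_p$. Call $r$ *good* if $r_1+\ell<b$ and $B\ge(\ln L)^{1+\eta}$. The first condition fails with probability $\ell/b=o(1)$. The digits of $v$ are independent and uniform, so the law of large numbers gives $\ln B/\ln(L/b)\to1/\gamma_p$ in probability. Thus $r$ is good with probability $1-o(1)$.

For good $r$ we have $\deg Q\le b-2$. The $B$ copies of $Q$ then lie in distinct blocks of exponents
$$J_e=r_0+be+\{0,\dots,b-1\},\qquad 0\le e<L/b,$$
and the top exponent of each block is unused. These blocks are disjoint modulo $L$.

Reduction modulo $f$ replaces $y^{L+j}$ by $y^j(1-y)$, so each copy stays in its own block modulo $L$. At most one block straddles the exponent $L$. Every other copy becomes a nonzero multiple of a shift of $Q$ or of $(1-y)Q$. Therefore
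$$|g|\ge(B-1)\min\{|Q|,\,|(1-y)Q|\}.$$

Both $\xi\mapsto Q$ and $\xi\mapsto(1-y)Q$ are injective maps into polynomials of degree less than $b$. Hence
$$4\delta_r^2\le2\left[\big(1+q\lambda^{2(B-1)}\big)^b-1\right]=o(1).$$
Averaging over $r$ proves property 2.

**Property 3.** The head is in $A$ with probability $\ell/L$. Otherwise, a configuration in $\mathcal B$ has, for some $t$ modulo $M$, a nonzero difference sequence $(a_{t+j}-a_j)_j$ that vanishes at all sites outside $A$. This sequence has at least $(L-\ell)/2$ consecutive zeros.

Let $r_t$ be the rank of the linear map taking a solution of Eq. (1) to its difference sequence. The image is shift-invariant, so its elements obey an invertible recurrence of order $r_t$. A nonzero element cannot have $r_t$ consecutive zeros. The event is therefore empty unless $r_t>(L-\ell)/2$.

In that case, vanishing outside $A$ imposes at least $r_t-\ell$ independent linear conditions on the initial labels. These determine that many labels from the others, and each label takes a given value with probability at most $\sqrt\kappa$. Summing over $t$ gives
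$$\bar\pi(\mathcal B)\le\ell/L+M\kappa^{(L-3\ell)/4}=o(1).\qquad∎$$

## Appendix C: Proof of Lemma 1

The product states of a rung form a compact manifold of real dimension $4(p-1)$ in projective space.

We have $\lambda=1$ only if, for some product state $\varphi$, the vector $W^\dagger\varphi$ is supported on the $p$ labels of a level set of a character. Such vectors have real codimension $2(p^2-p)$. We have $\kappa_-=1/q$ only if some $W^\dagger\varphi$ has all components of equal modulus. Such vectors have codimension $p^2-1$.

For $p\ge5$ both codimensions exceed $4(p-1)$. The map $(W,\varphi)\mapsto W^\dagger\varphi$ is a submersion, so the offending pairs form finitely many manifolds of dimension less than $\dim U(q)$. Their projections to $U(q)$ are null sets. Finally, $\lambda<1$ implies $\kappa<1$.

The second claim follows from a standard net argument (compare Ref. [17]). For a random unit vector in $\mathbb C^q$, the $\ell_4$ norm is $1$-Lipschitz and has mean at most $(2/q)^{1/4}$. By Lévy's inequality, it exceeds its mean by $4q^{-1/4}$ with probability at most $e^{-16(q-1)/p}\le e^{-15p}$.

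Take a $\frac14$-net of size at most $9^{2p}$ for each spin. By bilinearity, the maximum of $\|W^\dagger\varphi\|_4$ over product states is at most twice its maximum over the nets. A union bound gives $\kappa^{1/4}\le11q^{-1/4}$, except with probability at most $9^{4p}e^{-15p}\le e^{-6p}$. ∎

## Appendix D: Proof of Lemma 2

For a cycle $C$, let $w_C=u_{a_{P-1}}\cdots u_{a_0}$ and $f_C(y)=\det(y-w_C)$. Regard the entries of the $u_z$ as indeterminates. A nonzero polynomial in them vanishes only on a null subset of $U(6)^q$.

**Irreducibility.** Specialize all $u_z$ to the companion matrix of a generic sextic with roots $y_j$. Then $f_C$ becomes $\prod_j(y-y_j^P)$. This is irreducible, because the Galois group $S_6$ permutes its distinct roots transitively. A monic factorization of $f_C$ would survive the specialization, so $f_C$ is irreducible.

In particular, its discriminant is nonzero. By Eq. (5), the spectrum on each cycle is simple for almost every $u$.

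**The trace determines the cycle.** Take $r\le6$ letters $b_1,\dots,b_r$. With matrix units $E_{jj'}$ indexed modulo $r$, set
$$u_z=\sum_{j=1}^r\big(d_jE_{jj}+\delta_{z,b_j}\,e_jE_{j+1,j}\big).$$
The coefficient of $\prod_je_jd_j^{g_j}$ in $\mathrm{Tr}\,w_C$ counts the occurrences of $b_1,\dots,b_r$ in the cyclic word, with $g_j$ letters between $b_{j-1}$ and $b_j$.

Encode the letters by distinct integers. The trace then determines all correlations $\sum_ta_{t+t_1}\cdots a_{t+t_r}$ with $r\le6$. A theorem of Grünbaum and Moore [18] states that these determine a rational-valued function on $\mathbb Z_P$ up to translation. So the trace determines the cyclic word, and hence $C$.

For completeness, here is a proof of that theorem. Two functions with equal correlations have Fourier transforms with a common support $\Sigma$. By Galois conjugation, $\Sigma$ is invariant under multiplication by units. The ratio $\varrho$ of the transforms satisfies $\prod\varrho(k_i)=1$ whenever at most six elements of $\Sigma$ add up to zero. Hence $\varrho$ extends consistently and multiplicatively to sums of at most three elements of $\Sigma$.

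For $k\in\Sigma$, all generators of $\langle k\rangle$ lie in $\Sigma$. By the Chinese remainder theorem, each $j\in\langle k\rangle$ is a sum of two or three generators, and at least one of $j$ and $j+k$ is a sum of two. So $\varrho(j+k)=\varrho(j)\varrho(k)$, and $\varrho$ is a character on each $\langle k\rangle$. These characters agree on intersections, so they extend to a character of $\mathbb Z_P$, again by the Chinese remainder theorem. The two functions are therefore translates.

**Conclusion.** Suppose that eigenvalues on $C$ and $C'$ satisfy $\zeta=c\,\zeta'$. Then $f_C(y)$ and $c^{6P}f_{C'}(y/c^P)$ have the common root $\zeta^P$, so their resultant vanishes.

If the resultant vanishes identically in $u$, the two irreducible monic polynomials are equal. Setting every $u_z=1$ then gives $c^P=1$, and comparing traces gives $C=C'$. In all other cases the relation $\zeta=c\,\zeta'$ holds only on a null set. Taking $c=1$ completes the proof of simplicity, and taking $c^P\ne1$ proves the second claim. ∎
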